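\documentclass[11pt]{article}
\usepackage{amssymb, amsmath, amsthm, tikz}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\title{Note on Circuits, Postman Tours and Polytope Vertices\\
That Are Hard to Sample}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that it is NP-hard to approximate the number of Eulerian circuits
of a mixed graph, of optimal postman tours of an undirected graph, or of
vertices of a nondegenerate transportation polytope. We also show,
unconditionally, that the random walk on the vertices of a transportation
polytope can need exponential time to mix.
\end{abstract}

\section{Introduction}

An Eulerian circuit is easy to find whether or not the edges carry arrows,
but the arrows matter when we count. For a directed graph, the BEST Theorem
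\cite{AB} reduces the count to a determinant. For an undirected graph,
Brightwell and Winkler \cite{BW} proved that it is \#P-complete, and asked
for a fully polynomial randomized approximation scheme (fpras). They
proposed a random walk on {\em orbs}, an orb being an Eulerian orientation
together with an arborescence. An fpras has now been found by Chen and Liu
\cite[Corollary C.8]{CL}, as a consequence of their algorithm for common
bases of two matroids.

How far does this success extend? Three classical kinds of object generalize
Eulerian circuits or orbs, and each can be found in polynomial time.

The first is the Eulerian circuit of a {\em mixed} graph, in which some edges
are directed and others are not \cite{FF}. Here both extreme cases are
tractable. So is the approximate counting of Eulerian {\em orientations},
which reduces to the permanent \cite{MW,JSV}. The second is the
{\em postman tour} of an undirected graph, a shortest closed walk covering
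all the edges \cite{EJ}. We show that neither kind of object can be counted
to within a factor exponential in the size of the graph, unless P${}={}$NP.

The third is the vertex of a {\em transportation polytope}, the set of
nonnegative $m\times n$ matrices with given row and column sums. As we shall
see, the orbs of a graph are the vertices of a face of such a polytope. The
vertex problem has a long history of its own. Dyer \cite{D} proved exact
counting \#P-complete in 1983, and Pak \cite{P} studied the random walk along
the edges. Cryan, Dyer, M\"uller and Stougie \cite{CDMS} showed that this walk
mixes in time $n^{O(m^2)}$ for fixed $m$, and left the general case open.
The diameter is known to be linear \cite{BHS}, and indeed to obey the Hirsch
bound \cite{BDF}. Approximate counting of vertices is known to be hard for
some other classes of polytopes \cite{GJ}, but to our knowledge the case of
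transportation polytopes has remained open.

We settle it in the negative. Counting the vertices approximately is NP-hard,
even for nondegenerate polytopes with margins written in unary, and no
efficient sampler exists unless NP${}={}$RP. Moreover the walk can take
$n^{\Omega(m)}$ steps to mix, so the exponent in \cite{CDMS} must grow
with~$m$.

Each reduction sorts the objects into classes, and arranges that the classes
encoding good solutions of a hard problem outweigh all the others. This
strategy goes back to Jerrum, Valiant and Vazirani \cite{JVV}, and its use
with two-state gadgets to Dyer, Frieze and Jerrum \cite{DFJ} and Sly \cite{S}.
Our task is to find where the weights can come from. For circuits they come
from the requirement that there be only one closed trail. For polytopes they
come from sets of rows whose total matches that of a set of columns. Such
coincidences were shown to be hard to detect in \cite{CKM}.

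We call a family of objects {\em hard to sample} if, unless NP${}={}$RP, no
polynomial-time randomized algorithm produces a distribution within total
variation distance $1/2$ of uniform. All our complexity results rest on the
following consequence of the PCP Theorem.

\begin{theorem}[see \cite{AK,BK}]\label{thm:gap}
There is a constant $\delta>0$ such that, for $n$-vertex graphs $H$ with all
degrees between $1$ and $3$, it is NP-hard to estimate the size $\mu(H)$ of a
maximum cut to within $\delta n$. The same holds for the size $\alpha(H)$ of
a maximum independent set.
\end{theorem}

We shall also need an estimate for multinomial coefficients. Here and below,
$m^{O(m)}$ stands for a quantity between $m^{-Cm}$ and $m^{Cm}$, where $C$ is
an absolute constant.

\begin{lemma}\label{lem:multi}
Let $m\geq2$ and $N\geq 2m^3$. Suppose that $m=m_1+\dots+m_k$ and
$N=n_1+\dots+n_k$ are sums of positive integers, with $|n_i-Nm_i/m|\leq m$
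for each $i$. Then
$$
\frac{N!}{n_1!\cdots n_k!}\prod_i m_i^{n_i}=m^N\,N^{-(k-1)/2}\,m^{O(m)} .
$$
\end{lemma}

\begin{proof}
Put $\nu_i=Nm_i/m\geq 2m^2$. By Stirling's formula the left side is
$$
e^{O(k)}\,m^N\,\Bigl(\frac{N}{n_1\cdots n_k}\Bigr)^{1/2}
\prod_i\Bigl(\frac{\nu_i}{n_i}\Bigr)^{n_i}.
$$
Since $N/(2m)\leq n_i\leq N$, the square root is $N^{-(k-1)/2}m^{O(m)}$.
Since $\sum n_i=\sum\nu_i$, the inequalities $1-1/z\leq\log z\leq z-1$ give
$$
0\leq\sum_i n_i\log\frac{n_i}{\nu_i}\leq\sum_i\frac{(n_i-\nu_i)^2}{\nu_i}
\leq\frac k2 .
$$
As $k\leq m$, the lemma follows.
\end{proof}

\section{Circuits, Wires, Ladders and Postmen}

Circuits and tours have a direction but no starting point. An Eulerian
circuit of a mixed graph uses every edge once, and respects the direction of
every directed edge. A postman tour of a connected graph is a closed walk
with the fewest steps among those that use every edge. In an Eulerian graph
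the postman tours are just the Eulerian circuits.

Subdividing an edge does not change the number of Eulerian circuits, so we
suppress vertices of degree 2 when counting them. A {\em transition} at a
vertex is a pairing of the edge-ends there; in a digraph each pair must
consist of an incoming and an outgoing end. Given a set $R$ of vertices, call
a choice of transitions at all vertices outside $R$ {\em open} if it creates
no closed trail avoiding $R$.

\begin{lemma}\label{lem:open}
Let $G$ be a $4$-regular multigraph, or a digraph with all in-degrees and
out-degrees equal to $2$. Let $R$ be a nonempty set of vertices inducing a
(weakly) connected subgraph, and let $\Pi$ be the number of open choices.
Then $G$ has at least $\Pi$ and at most $2\cdot3^{|R|}\,\Pi$ Eulerian circuits.
\end{lemma}

\begin{proof}
An Eulerian circuit makes an open choice outside $R$. It is determined by
that choice, its transitions on $R$, and its direction. Conversely, an open
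choice divides the edges into trails with both ends in $R$. Regard these
trails as the edges of a new graph or digraph on $R$. It is connected and
satisfies the same degree condition, so it has an Eulerian circuit. This
gives an Eulerian circuit of $G$ extending the choice.
\end{proof}

\begin{theorem}\label{thm:circuits}
There is a constant $c>1$ such that it is NP-hard to approximate either of
the following to within a factor $c^N$:
\begin{enumerate}
\item[\rm(a)] the number of Eulerian circuits of an $N$-vertex mixed graph of
maximum degree~$4$;
\item[\rm(b)] the number of postman tours of an $N$-vertex undirected graph of
maximum degree~$3$.
\end{enumerate}
Both kinds of object are hard to sample.
\end{theorem}

In each case there are only $2^{O(N)}$ objects, so the factor is best possible
apart from the value of $c$.

\begin{proof}
Let $H$ be as in Theorem~\ref{thm:gap}, with $n$ vertices ($n$ large) and edge
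set $E$. Let $\ell=2L+1$, where $L$ is a large constant. For each vertex $v$
take an undirected cycle $W_v$ of length $(\ell+1)\deg v$, called the
{\em wire} of $v$, and fix a reference direction around it. Declare every
$(\ell+1)$st vertex of the wire a {\em joint}. The joints cut $W_v$ into
sections, and we assign one section to each edge of $H$ at $v$.

For an edge $uv$ of $H$, let $x_0,\dots,x_{\ell+1}$ and $y_0,\dots,y_{\ell+1}$
be its two sections, listed in the reference directions, with joints at their
ends. We shall connect their interior vertices by $\ell$ {\em rungs}, forming
a {\em ladder} whose {\em rails} are the wire edges.

In both constructions each wire will have two possible states. The set $R$
will consist of all vertices not interior to a ladder, so open choices are
made independently in the different ladders. We shall show that a ladder has
$A$ open choices when its wires are in the same state and $A'$ when they are
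not, where $\theta=A'/A$ tends to infinity with $L$.

\medskip\noindent{\em Mixed graphs.}
Join $x_i$ to $y_{\ell+1-i}$ by a directed 2-cycle, for $1\leq i\leq\ell$, and
pass one directed cycle through all the joints. (Subdivide arcs if a simple
graph is wanted.) Every vertex has one incoming and one outgoing directed
edge, so an Eulerian circuit must orient each wire cyclically. This
orientation is the state of the wire. The two sides of a ladder run in the
same direction exactly when their wires are in different states.

Of the four choices of transitions at the ends of a rung, one closes off the
2-cycle. Two of the others leave each trail on its own wire, and the last
exchanges the trails between the wires. If the sides run in the same
direction, no other closed trail can form. If they run in opposite
directions, an exchange turns both trails back, and two consecutive exchanges
enclose a closed trail. Hence
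$$
A'=3^\ell,\qquad A=2^\ell+\ell\,2^{\ell-1}.
$$

\medskip\noindent{\em Postman tours.}
This time join $x_i$ to $y_i$ by an edge, for $1\leq i\leq \ell$. Add a new
cycle $W_0$ of length $2|E|$, and match its vertices to the joints by new
edges. Finally, subdivide once every edge that does not lie on $W_0$ or on a
wire. Call the resulting connected graph $G$.

The set $T$ of odd-degree vertices of $G$ consists of the vertices of $W_0$
and of the wires. The multiset $J$ of repeated traversals in a closed
covering walk must meet every vertex of $T$. So $|J|\geq|T|/2$, with equality
only if $J$ is a perfect matching of $T$. Such a matching consists of
alternate edges of $W_0$ and of each wire, all these cycles being even.
For every such $J$ the multigraph $G+J$ is Eulerian, and each postman tour
that repeats $J$ corresponds to exactly $2^{|T|/2}$ Eulerian circuits of
$G+J$.

Say that a wire is in state 1 if $x_1x_2,x_3x_4,\dots$ are doubled in each of
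its sections, and in state 0 otherwise. Since $\ell$ is odd, reflecting a
ladder reverses both states. The number of open choices therefore depends
only on whether the states agree; see Figure~\ref{fig:ladders}.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=.8]
\foreach \s in {0,8}{
  \draw (\s,0)--(\s+6,0) (\s,1)--(\s+6,1);
  \foreach \i in {1,...,5}{
    \draw (\s+\i,0)--(\s+\i,1);
    \fill (\s+\i,0) circle (2pt) (\s+\i,1) circle (2pt);}
  \foreach \i in {1,3,5} \draw (\s+\i,1) to[bend left=50] (\s+\i+1,1);}
\foreach \i in {1,3,5,8,10,12} \draw (\i,0) to[bend right=50] (\i+1,0);
\foreach \i in {0,6,8,14} \foreach \j in {0,1}
  \draw[fill=white] (\i-.1,\j-.1) rectangle (\i+.1,\j+.1);
\end{tikzpicture}
\caption{A ladder in $G+J$, with equal states and with different states.
Here $\ell=5$, and the squares are joints.}\label{fig:ladders}
\end{figure}

Consider a doubled edge $x_ix_{i+1}$ with $1\leq i<\ell$. It has two
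{\em left legs}, the rail and rung at $x_i$, and two {\em right legs}, the rail
and rung at $x_{i+1}$. Of the nine choices of transitions at its ends, one
closes off the doubled edge. The other eight pair up the legs as follows:
\begin{center}
\begin{tabular}{lll}
{\em turn} & left with left, right with right & 4 ways;\\
{\em straight} & rail with rail, rung with rung & 2 ways;\\
{\em cross} & each left leg with the unlike right leg & 2 ways.
\end{tabular}
\end{center}

Suppose both wires are in state 1. The first $2L$ rungs fall into $L$ blocks,
each made of two doubled edges and the two rungs between them. Two straights
in a block give a closed trail. Two turns, or two crosses, join the two left
rails of the block to each other and likewise the two right rails; this
happens in $16+4=20$ ways. The other $64-4-20=40$ ways carry two trails
through from left to right. Two blocks of the first kind with only blocks of
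the second kind between them enclose a closed trail, so an open choice has at
most one block of the first kind. Allowing nine choices at $x_\ell$ and
$y_\ell$, we get
$$
A\leq 9\,(1+L/2)\,40^L .
$$

Now suppose the $x$ wire is in state 1 and the $y$ wire in state 0. For
$1\leq i\leq 2L$, let $D_i$ be the doubled edge $x_ix_{i+1}$ if $i$ is odd, and
$y_iy_{i+1}$ if $i$ is even. At the remaining vertices $y_1$ and $x_\ell$, fix
transitions that lead both single edges to the adjacent joint. Then make the
choices at $D_1,D_2,\dots$ in order, never closing off a doubled edge.

Call $D_i$ {\em blocked} if the earlier choices have joined its two left legs
by a trail. A closed trail is completed at $D_i$ only if $D_i$ is blocked and
we choose a turn. Note that the left legs of $D_{i+1}$ are the right rung of
$D_i$ and a rail that bypasses $D_i$.

If $D_i$ is blocked, each of the four remaining choices joins its right legs
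to each other, so $D_{i+1}$ is not blocked. If $D_i$ is not blocked, a turn
has the same effect. Moreover, the earlier choices join the bypassing rail to
at most one left leg of $D_i$, so at most one of straight and cross blocks
$D_{i+1}$. Thus at least six of the eight choices leave $D_{i+1}$ unblocked.

It follows by induction on $j$ that $j$ successive choices can be made without
a closed trail in at least $7^j$ ways from an unblocked position, and in at
least $\frac47\,7^j$ ways from a blocked one; the induction step is
$6+2\cdot\frac47\geq7$. Since $D_1$ is not blocked, $A'\geq49^L$, and again
$\theta\to\infty$.

\medskip\noindent{\em Conclusion.}
In both constructions $|R|\leq 6n$, and $R$ induces a connected subgraph. For
$s\in\{0,1\}^{V(H)}$, let $Z_s$ be the number of Eulerian circuits with wire
states $s$; in case (b) we sum over the two matchings of $W_0$. Let
${\rm cut}(s)$ be the number of edges of $H$ whose ends have different states.
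Lemma~\ref{lem:open} gives
$$
A^{|E|}\,\theta^{{\rm cut}(s)}\leq Z_s\leq
4\cdot3^{6n}A^{|E|}\,\theta^{{\rm cut}(s)} .
$$
The number we are asked to approximate is $Z=\sum_sZ_s$, apart from a known
power of 2 in case (b). We have
$$
\log Z=|E|\log A+\mu(H)\log\theta+O(n),
$$
where the implied constant does not depend on $L$. So for $L$ large enough, an
estimate of $Z$ within a factor $2^n$ determines $\mu(H)$ to within
$\delta n$. Our graphs have $O(Ln)$ vertices, which proves the first assertion.

Finally, the states with ${\rm cut}(s)<\mu(H)-\delta n$ account for a fraction
at most $2^{n+2}3^{6n}\theta^{-\delta n}$ of $Z$, and this is below $2^{-n}$ for
large $L$. A few calls to a sampler would therefore produce, with high
probability, a cut within $\delta n$ of the maximum.
\end{proof}

One can pass continuously from the directed problem to the undirected one.
Given a digraph $D$, let $Z_\lambda(D)$ be the sum, over the Eulerian circuits
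of its underlying undirected multigraph, of $\lambda^b$, where $b$ is the
number of arcs traversed backwards. Then $Z_0$ is given by the BEST Theorem,
and $Z_1$ has an fpras. Nothing in between is tractable.

\begin{corollary}
For every fixed rational $\lambda$ with $0<\lambda<1$, there is no fpras for
$Z_\lambda$ unless {\rm NP${}={}$RP}.
\end{corollary}

\begin{proof}
Take a mixed graph from the proof above, with $N$ vertices, $u$ undirected
edges and $Z\geq1$ Eulerian circuits. Replace each undirected edge by a path
of two opposed arcs, and each directed edge by a directed path of $K$ arcs.
The resulting digraph has $Z_\lambda=\lambda^u(Z+\eta)$, where
$0\leq\eta\leq2\cdot3^N\lambda^K$. Some $K=O(N)$ makes $\eta\leq1$.
\end{proof}

\section{Orbs, Vertices, Groups and Bottlenecks}

The {\em support} of a nonnegative matrix is the bipartite graph on its rows
and columns formed by the positive entries. We use some standard facts
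\cite{KW}. A point of a transportation polytope is a vertex if and only if its
support is a forest, and a vertex is determined by its support. The polytope
is {\em nondegenerate} if no nonempty proper set of rows has the same total as
a set of columns. In that case the support of each vertex is a spanning tree,
and two vertices are adjacent exactly when their trees differ by the exchange
of one edge. In particular each vertex has fewer than $mn$ neighbours.

We first explain the link with Eulerian circuits. Let $G$ be a connected graph
on $n$ vertices, with degrees $2d_v$ and a root $r$. An orb consists of an
Eulerian orientation and a spanning tree all of whose edges point towards $r$
in that orientation. The number of Eulerian circuits is $\prod_v(d_v-1)!$
times the number of orbs \cite{BW}.

Form a matrix $(x_{ve})$ with a row for each vertex of $G$ and a column for
each edge. Require each column to sum to 1, row $r$ to sum to $d_r+1-1/n$, and
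every other row $v$ to sum to $d_v-1/n$.

\begin{prop}\label{prop:orbs}
The orbs of $G$ are in bijection with the vertices of the face of this
transportation polytope on which $x_{ve}=0$ whenever $v\notin e$.
\end{prop}

\begin{proof}
At a vertex of the face, the edges $e$ shared between their two ends form a
forest in $G$. The row sums over each of its components add up to an integer,
so the forest is a spanning tree. Suppose the tree edge $e$ leads from $v$
towards $r$, and separates $s$ vertices from $r$. Adding up those $s$ rows
modulo 1 shows that $x_{ve}=1-s/n$.

Direct the tree towards $r$, and direct every other edge away from the end
that holds it. Then row $v\neq r$ sums to the out-degree of $v$ minus $1/n$,
and row $r$ sums to the out-degree of $r$ plus $1-1/n$. So we have an orb.
Conversely, the same formulas turn any orb into a point of the face whose
support is a tree.
\end{proof}

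We now construct polytopes with quite different behaviour. Let
$a_1,\dots,a_m$ be positive integers attached to $m\geq2$ rows. Let
$b_0,\dots,b_q$ be positive integers attached to {\em large} columns, where
$q<2m$ and $\sum a_i=\sum b_j$. A {\em group} is a nonempty set of rows and
large columns on which the $a_i$ and the $b_j$ have the same total. Let
$\kappa$ be the greatest number of parts in a partition of all the rows and
large columns into groups.

Take $M\geq4m^3$ coprime to $m$, and define a transportation polytope $P$ as
follows. Row $i$ has sum $2Ma_i+M/m$, large column $j$ has sum $2Mb_j$, and
there are $M$ further {\em small} columns, each with sum~1. No nonempty proper
set of rows has an integer total, so $P$ is nondegenerate. Multiplying by $m$
makes its margins integers.

For a vertex $x$ of $P$, let $F(x)$ be the forest obtained from the support of
$x$ by deleting the small columns. The next lemma says that each extra
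component of this forest is worth a factor $\sqrt M$.

\begin{lemma}\label{lem:boost}
\begin{enumerate}
\item[\rm(i)] Every component of $F(x)$ is a group.
\item[\rm(ii)] The number of vertices $x$ for which $F(x)$ has $k$ components is
at most $m^M M^{(k-1)/2}m^{O(m)}$.
\item[\rm(iii)] For each partition into $k$ groups, there are at least
$m^M M^{(k-1)/2}m^{O(m)}$ vertices $x$ for which these groups are the
components of $F(x)$.
\end{enumerate}
In particular $P$ has $m^M M^{(\kappa-1)/2}m^{O(m)}$ vertices.
\end{lemma}

\begin{proof}
(i) Let $K$ be a component with $m_K$ rows, and let $\Delta$ be the total of its
$a_i$ minus the total of its $b_j$. Its rows place $2M\Delta+m_KM/m$ in the
small columns. This amount lies between $0$ and $M$, so $\Delta=0$. Thus $K$ is
a group, and it places exactly $m_KM/m$ in the small columns. Every group
contains a row, so there are at most $m$ components.

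(ii) There are $m^{O(m)}$ possible forests $F$ at most, since each has fewer
than $3m$ edges. Fix one with $k$ components. Call a small column {\em split}
if its degree in the support is at least 2. As the support is a spanning tree,
\begin{equation}\label{eq:split}
\sum_{\text{small columns}}(\text{degree}-1)=k-1 .
\end{equation}
The edges at split columns can therefore be described by $k-1$ triples, each
naming a small column and two of its rows. This gives at most $(Mm^2)^{k-1}$
possibilities.

Suppose $s\leq k-1$ columns are split. The other $N=M-s$ small columns are
leaves. The number $n_K$ of leaves attached to a component $K$ lies between
$m_KM/m-s$ and $m_KM/m$, so there are at most $m^m$ possible vectors $(n_K)$.
Each satisfies $|n_K-Nm_K/m|\leq m$. By Lemma~\ref{lem:multi}, for each vector
the leaves can be attached in $m^NN^{-(k-1)/2}m^{O(m)}$ ways. Since
$M/2\leq N\leq M$, multiplying these bounds gives (ii).

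(iii) Order the groups, and cut $[0,M]$ into consecutive intervals of lengths
$m_KM/m$. The $k-1$ cut points are not integers, and they lie in different
unit intervals $[j,j+1]$. Let $n_K$ be the number of these unit intervals lying
wholly in the part belonging to $K$. Then $N=\sum n_K=M-k+1$, and
$|n_K-Nm_K/m|\leq m$.

Choose a different small column for each cut point, in at least $(M/2)^{k-1}$
ways. Divide it between the first rows of the two adjoining groups, in the
proportions in which the cut divides its unit interval. Give each remaining
small column wholly to one row, so that group $K$ receives $n_K$ of them. By
Lemma~\ref{lem:multi} this can be done in $m^NN^{-(k-1)/2}m^{O(m)}$ ways.

Each group $K$ has now used exactly $m_KM/m$. What remains of each row sum is
positive, and within each group these remainders add up to the total of the
large columns. Complete the matrix by taking, in each group, any vertex of the
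remaining transportation polytope.

The split columns link the groups in a path, so the support has no cycle and
we have a vertex $x$ of $P$. By (\ref{eq:split}), $F(x)$ has $k$ components,
which must be the given groups. Different choices give different vertices,
and (iii) follows.
\end{proof}

Next we choose the numbers so that groups describe independent sets. Fix a
positive integer $t$. Let $H$ be a loopless multigraph with $m$ vertices, all
of degree between 1 and 3, and with edges numbered $1,\dots,q$. The rows are
the vertices of $H$. The large columns are its edges, together with an extra
column~0. Put $B=3t\,q^{3t+1}+1$ and
$$
b_e=\sum_{j=0}^{3t}e^jB^j\quad(1\leq e\leq q),\qquad
b_0=\sum_{e=1}^q b_e,\qquad a_v=\sum_{e\ni v}b_e .
$$
The two totals agree, and for fixed $t$ all these numbers are bounded by a
polynomial in $m$. The {\em star} of $v$ is the group formed by $v$ and its
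edges. Call a group {\em short} if it has at most $t$ rows and does not contain
column~0.

\begin{lemma}\label{lem:code}
A short group consists of an independent set of $H$ together with all the
edges meeting it. In any partition into groups, the rows of all the short
groups together form an independent set, and at most $m/t+1$ groups are not
short. Moreover
$$
\alpha(H)+1\leq\kappa\leq\alpha(H)+1+m/t .
$$
\end{lemma}

\begin{proof}
Let $S$ be the set of edges in a short group. Let $S'$ be the multiset of
edges at its rows, an edge being listed once for each of its ends in the group.
Then $|S|\leq q$, $|S'|\leq3t$, and the $b_e$ have the same sum over $S$ as
over $S'$. Neither sum involves a carry in base $B$, so
$\sum_{S}e^j=\sum_{S'}e^j$ for $0\leq j\leq3t$. The case $j=0$ gives
$|S|=|S'|\leq3t$, and then Newton's identities give $S=S'$. In particular $S'$
has no repeated edge, which proves the first statement.

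Different groups of a partition share no edge, so the rows of different short
groups are not adjacent either. Any other group has more than $t$ rows or
contains column~0. This proves the second statement and the upper bound on
$\kappa$. For the lower bound, take the stars of a maximum independent set and
put everything else into one further group.
\end{proof}

\begin{theorem}\label{thm:vertices}
There is a constant $c>0$ such that it is NP-hard to approximate, to within a
factor $2^{N^c}$, the number of vertices of a nondegenerate transportation
polytope with integer margins of total $N$. This holds even when the margins
are written in unary. The vertices are also hard to sample.
\end{theorem}

\begin{proof}
Given $H$ as in Theorem~\ref{thm:gap}, with $m$ vertices ($m$ large), construct
$P$ with $t\geq4/\delta$ and $M=m^D+1$, where $D$ is a large constant. After
scaling by $m$, the margins are integers whose total $N$ is polynomial in $m$.
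So $N^c\leq m$ for a suitable $c>0$. By Lemma~\ref{lem:boost}, the number $Z$
of vertices satisfies
$$
\log Z=M\log m+\frac{\kappa-1}{2}\log M+O(m\log m).
$$
An estimate of $Z$ within a factor $2^m$ therefore determines $\kappa$ to
within $O(m/D)$. By Lemma~\ref{lem:code}, for large $D$ it determines
$\alpha(H)$ to within $\delta m$.

By Lemma~\ref{lem:boost} again, the vertices $x$ for which $F(x)$ has fewer
than $\kappa-\delta m/2$ components form a fraction at most
$M^{-\delta m/4}m^{O(m)}$ of the whole, which is below $2^{-m}$ for large $D$.
From any other vertex, Lemma~\ref{lem:code} extracts an independent set of
size at least $\alpha(H)-\delta m$. Hence the vertices are hard to sample.
\end{proof}

The same construction gives a bottleneck, with no complexity assumption. The
{\em edge expansion} of a graph is the minimum, over nonempty proper sets $S$
of vertices, of the number of edges leaving $S$ divided by
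$\min(|S|,|\bar S|)$.

\begin{theorem}\label{thm:bottleneck}
There is a constant $D$ with the following property. Let $m$ be even and
sufficiently large, let $M\geq m^D$ be coprime to $m$, and put $n=M+3m/2+1$.
Then some nondegenerate $m\times n$ transportation polytope, with integer
margins bounded by a polynomial in $n$, has a graph of edge expansion at most
$n^{-m/1000}$.
\end{theorem}

It follows from the usual conductance bound that every Markov chain which moves
along the edges of this polytope, and has uniform stationary distribution,
needs $n^{\Omega(m)}$ steps to mix. For $M=m^D+1$ this is exponential in a
power of the input size.

\begin{proof}
Put $h=m/2$. Let $H$ be a 3-regular bipartite multigraph, with sides $X$ and
$Y$ of size $h$, whose second eigenvalue is at most $2\sqrt2$; one exists for
every $h$ \cite{MSS}. By Tanner's inequality \cite{T}, a set $Y'\subseteq Y$
has at least $9|Y'|/(8+|Y'|/h)$ neighbours. This is at least
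$\frac{18}{17}|Y'|$ when $|Y'|\leq h/2$. Since $H$ has a perfect matching, no
independent set has more than $h$ vertices. Construct $P$ from $H$ with
$t=280$.

For a vertex $x$ of $P$, let $X'\subseteq X$ and $Y'\subseteq Y$ be the sets of
rows whose stars are components of $F(x)$, and put $\phi(x)=|X'|-|Y'|$. Adding
or deleting an edge of a forest merges two components or splits one, and so
changes $\phi$ by at most 3. Hence $\phi$ differs by at most 6 at adjacent
vertices of $P$. Let $S=\{x:\phi(x)>0\}$.

The stars of $X$, with one further group, form a partition into $h+1$ groups,
and so do the stars of $Y$. By Lemma~\ref{lem:boost}(iii), both $S$ and
$\bar S$ have at least $m^MM^{h/2}m^{O(m)}$ elements.

Every edge leaving $S$ has an end $x$ with $0<\phi(x)\leq6$. For such an $x$,
the set $X'\cup Y'$ is independent and $|Y'|<|X'|$, so $|Y'|\leq h/2$. Since
$X'$ avoids the neighbours of $Y'$,
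$$
|Y'|\leq|X'|\leq h-\tfrac{18}{17}|Y'| .
$$
Thus $|Y'|\leq\frac{17}{35}h$, and the number $\sigma=|X'|+|Y'|$ of stars is at
most $\frac{34}{35}h+6$. By Lemma~\ref{lem:code}, the short groups have at most
$h$ rows in all, and each one that is not a star has at least two. The number
of components of $F(x)$ is therefore at most
$$
\sigma+\frac{h-\sigma}{2}+\frac mt+1\leq h-\frac m{280}+4 .
$$

Apply Lemma~\ref{lem:boost}(ii), and recall that each vertex has fewer than
$mn$ neighbours. The edge expansion is at most
$$
mn\,M^{3/2-m/560}\,m^{O(m)} .
$$
Since $n\leq2M$ and $M\geq m^D$, this is below $n^{-m/1000}$ when $D$ and $m$
are large.
\end{proof}

\noindent
{\bf Remark}

Theorem~\ref{thm:bottleneck} shows that rapid mixing of a walk on orbs cannot
be deduced from a theorem about all transportation polytopes. It does not
decide whether the edge walk mixes rapidly on the particular faces of
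Proposition~\ref{prop:orbs}, and we leave that question open. Nor do our
results bear on whether the fpras for undirected Eulerian circuits can be made
deterministic. For a fixed number $m$ of rows, the exponent of $n$ in the
worst-case mixing time is now known to lie between $\Omega(m)$ and $O(m^2)$,
and it would be interesting to find its true order.

\end{document}
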